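# Explicit integrators with exponentially long energy conservation for all analytic Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit symplectic methods nearly conserve any analytic Hamiltonian for times $e^{c/h}$. For explicit methods and general non-separable Hamiltonians, comparable guarantees have been limited to powers of $1/h$. We close this gap. For every order $r$ we give an explicit multistep method with one gradient evaluation per step. After an explicit start-up, it conserves the energy up to $O(h^r)$ for times $e^{c/h}$, and it follows a modified Hamiltonian flow in the original phase space with an exponentially small defect per step. A second family needs no special start-up and is stable for times $\exp(c\sqrt{\log(1/h)/h})$.

## 1. The problem and previous results

Consider $\dot q=H_p,\ \dot p=-H_q$ with $H$ real analytic. A symplectic method of order $r$ follows a modified Hamiltonian flow up to $O(e^{-c/h})$ per step. It therefore conserves $H$ up to $O(h^r)$ for times $e^{c/h}$ [1; 14, Ch. IX]. Unless $H$ splits into solvable parts, the methods covered by this theory are implicit.

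Whether an explicit method of fixed cost per step can do the same for every $H$ is a long-standing question; see the introductions of [4, 17, 20]. The best results I know are the following.

* **Symmetric multistep methods.** These preserve a symplectic form on a product space [8] and are formally conjugate symplectic [12]. However, their parasitic solutions can grow exponentially in $t$ [6].
* **General linear methods.** Butcher, Hill and Norton [3] proved that no explicit symmetric method has all its parasitic growth parameters equal to zero. Even for implicit methods with this property, D'Ambrosio and Hairer [7] find growth like $\exp(Ch^2t)$.
* **Partitioned and second-order multistep methods.** Partitioned methods control the parasitic solutions for times $O(h^{-2})$ [5, 4]. For non-separable $H$ this requires extra boundedness hypotheses [4]. For $\ddot q=-\nabla U(q)$, the theorem of Hairer and Lubich [13] covers times $O(h^{-r-2})$, with higher powers under further conditions.
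* **Extended phase space methods** [19]. Tao [20] treats integrable systems for times $O(\min(h^{-r}\kappa^{-1},\kappa^{1/2}))$, where $\kappa$ is his binding constant. Symmetric projection gives symplectic methods [15], but they are implicit. Midpoint projection is explicit, but gives only pseudo-symplectic Runge–Kutta methods, whose energy drifts [16]. The long-time statements for the explicit projections in [17] concern near-integrable systems.
* **Truncated implicit solvers.** A fixed number of iterations leaves a symplectic defect of finite order in $h$ [11].
* **Nearly periodic maps.** Burby, Hirvijoki and Leok [2] construct formal adiabatic invariants for maps close to a rotation and use them to stabilise an integrator for non-canonical systems. This is the closest antecedent of the stability mechanism below.

## 2. Results

Write $z=q+ip\in\mathbb C^d$ and $f=H_p-iH_q$, so that $\dot z=f(z)$. The field $f$ is real analytic, but in general not holomorphic in $z$. Let $\varphi_t$ be its flow. Put $\langle\xi,\xi'\rangle=\sum\bar\xi_l\xi'_l$ and $\omega=\operatorname{Im}\langle\cdot,\cdot\rangle$. Then $\iota_f\omega=dH$.

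Our starting point is the construction of Feng, Maierhofer and Wang [10] for the nonlinear Schrödinger equation. They make an explicit method $\mathcal S_\tau$ symmetric, and keep it explicit, by equating its forward defect to a unitary multiple of its backward defect:
$$u^{n+1}-\mathcal S_\tau(u^n)=e^{2i\tau\Delta}\big(u^{n-1}-\mathcal S_{-\tau}(u^n)\big).$$
Their unitary factor is dictated by the equation. We treat it as a free parameter and choose a fixed non-real phase $\Lambda$.

Let $\beta_0,\dots,\beta_{r-1}$ be the Adams–Bashforth weights of order $r$, and let $f_n=f(z_n)$. The resulting method is
$$z_{n+r+1}-z_{n+r}-h\sum_{l=0}^{r-1}\beta_lf_{n+r-l}
=\Lambda\Big(z_{n+1}-z_n-h\sum_{l=0}^{r-1}\beta_lf_{n+1+l}\Big).\tag{1}$$
It is explicit and needs one evaluation of $\nabla H$ per step. For $r=2$ it reads
$$z_{n+3}-z_{n+2}-\tfrac h2(3f_{n+2}-f_{n+1})=\Lambda\big(z_{n+1}-z_n-\tfrac h2(3f_{n+1}-f_{n+2})\big).$$

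Throughout, $H$ is real analytic near a compact connected set $Q$ containing $z(0)$, and $h>0$ is sufficiently small. *Ordinary starting values* are any values with $z_n=z(nh)+O(h^r)$. Constants may depend on $H$, $Q$, the method and the constant in this starting error. They do not depend on $h$ or $n$.

**Definition.** A numerical solution is **$(\delta,T)$-Hamiltonian** if the following holds. On a fixed complex neighbourhood of $Q$ there are a real-analytic exact symplectic form $\omega_h=\omega+O(h^r)$ and a real-analytic function $H_h=H+O(h^r)$, with Hamiltonian flow $\tilde\varphi_t$. There are also points $y_n$, with $y_0=z(0)+O(h^r)$, such that whenever $nh\le T$ and $z_1,\dots,z_{n-1}\in Q$:

* **(P1)** $H(z_n)=H(z(0))+O(h^r)$.
* **(P2)** $z_n=y_n+O(\delta)$, and $y_n=\tilde\varphi_h(y_{n-1})+O(h\delta^2)$ if $n\ge1$.
* **(P3)** Every first integral $\langle z,Mz\rangle$ with $M$ Hermitian, such as angular momentum or mass, is conserved up to $O(h^r)$.

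We always have $\delta=O(h^r)$, so (P2) includes convergence of order $r$ on bounded time intervals. The condition $z_n\in Q$ is automatic if $z(0)$ is interior to $Q$ and $H\ne H(z(0))$ on $\partial Q$. Indeed, steps have length $O(h)$, so a first exit would contradict (P1).

**Theorem 1.** Let $r\ge1$, $|\Lambda|=1$ and $\Lambda\ne\pm1$. Assume that $\Lambda$ avoids a finite set of algebraic numbers that depends only on $r$; for example, $\Lambda=e^{i}$ works for every $r$. After the explicit start-up of Section 7, the solution of (1) is $(e^{-c/h},e^{c/h})$-Hamiltonian for some $c>0$. The start-up is run once and uses only linear combinations and $O(1/h)$ evaluations of $f$.

**Theorem 2.** For every $r\ge1$ there is an explicit linear multistep method of order $r$, with at most $r+1$ steps and complex coefficients independent of $H$ and $h$, with the following property. For all ordinary starting values, its solution is $(h^r,T)$-Hamiltonian with
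$$T=\exp\Big(c\sqrt{\log(1/h)/h}\Big).$$
For $r\le2$ one can take (1) with $\Lambda=e^{2\pi i\sqrt2}$. With the start-up, these methods also satisfy the conclusion of Theorem 1.

**Corollary 3.** Suppose $H$ has analytic action-angle variables near the invariant torus through $z(0)$. Suppose this torus is interior to $Q$ and has Diophantine frequencies. Then in both theorems, for $t=nh\le h^{-r}$, the actions are conserved up to $O(h^r)$ and
$$|z_n-z(t)|\le C(1+t)h^r.$$

These results do not contradict the barrier of [3], because our growth parameters are not zero. Instead, the parasitic components rotate, and their total action is a positive definite adiabatic invariant.

## 3. The methods as symplectic maps

### 3.1 Coefficients

Let $\lambda_0=1,\lambda_1,\dots,\lambda_r$ be distinct points of the unit circle. For $\mu_j\in\mathbb C$ put
$$g_j(x)=\frac{\mu_j\lambda_jx}{e^x-\lambda_j},\qquad
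\rho(\zeta)=\prod_j(\zeta-\lambda_j),\qquad
\frac{\sigma(\zeta)}{\rho(\zeta)}=\sum_j\frac{\mu_j\lambda_j}{\zeta-\lambda_j}.$$

**Lemma 4.** There is exactly one vector $\mu$ with
$$\sum_j\mu_j=0,\qquad \sum_jg_j(x)=1+O(x^r).\tag{2}$$
It is real, has $\mu_0=1$, and depends continuously on the $\lambda_j$.

*Proof.* The map $\mu\mapsto\sigma$ is a linear bijection onto the polynomials of degree at most $r$. Conditions (2) say that $\sigma(0)=0$ and $\sigma(\zeta)=\rho(\zeta)/\log\zeta+O((\zeta-1)^r)$. This is a Hermite interpolation problem, which gives existence, uniqueness and continuity. Setting $x=0$ gives $\mu_0=1$. Finally,
$$\overline{g_j(-\bar x)}=\bar\mu_jx+\frac{\bar\mu_j\lambda_jx}{e^x-\lambda_j}.$$
Hence $\bar\mu$ also satisfies (2), and so $\bar\mu=\mu$. ∎

We discard all indices with $\mu_j=0$, number the others $0,\dots,k$, and form $\rho,\sigma$ from these. We study the explicit $(k+1)$-step method with generating polynomials $(\rho,\sigma)$.

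Method (1) is of this type. With $\beta(\zeta)=\sum\beta_l\zeta^l$, it has
$$\rho=(\zeta-1)(\zeta^r-\Lambda),\qquad \sigma=\zeta^r\beta(1/\zeta)-\Lambda\zeta\beta(\zeta).$$
Here $\sigma(0)=0$, and both sides of (1) are $O(h^{r+1})$ on smooth solutions, so (2) holds. If some $\mu_j$ vanishes, then $\lambda_j$ is a zero of $\beta(1/\zeta)-\zeta\beta(\zeta)$, a nonzero Laurent polynomial with rational coefficients. This happens for only finitely many values $\Lambda=\lambda_j^r$, all algebraic. They form the exceptional set in Theorem 1.

### 3.2 One-step form

For $W=(w_0,\dots,w_k)\in(\mathbb C^d)^{k+1}$ define
$$\Pi W=\sum_jw_j,\qquad (RW)_j=\lambda_jw_j,\qquad
\Phi(W)_j=\lambda_j\big(w_j+h\mu_jf(\Pi W)\big).$$
If $W_n=\Phi^n(W_0)$, then $z_n=\Pi W_n$ solves the multistep recursion, by the partial fraction formula for $\sigma/\rho$. Conversely, given $z_0,\dots,z_k$, the corresponding $W_0=(w_j)$ is the solution of the Vandermonde system
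$$z_n=\sum_j\lambda_j^nw_j+h\sum_{l<n}\sum_j\mu_j\lambda_j^{n-l}f(z_l),\qquad 0\le n\le k.\tag{3}$$

Equip the product space with the symplectic form $\Omega=\bigoplus_j\mu_j^{-1}\omega$, the analogue of the form in [8]. The Hamiltonian vector field of $H\circ\Pi$ is $(\mu_jf(\Pi W))_j$. It leaves $\Pi W$ constant, because $\sum\mu_j=0$. Writing $\varphi^F_t$ for the flow of a Hamiltonian $F$, we obtain
$$\Phi=R\circ\varphi_h^{H\circ\Pi}.\tag{4}$$
Both factors preserve $\Omega$.

Let $\hat g_j$ be the Taylor polynomial of $g_j$ of degree $r$, and set
$$E(z)=\big(\hat g_j(h\partial_t)\varphi_t(z)\big|_{t=0}\big)_{j=0}^k=(z,0,\dots,0)+O(h).$$

**Lemma 5.** On a fixed complex neighbourhood of $Q$,
$$\Pi E=\mathrm{id}+O(h^r),\qquad \Phi\circ E=E\circ\varphi_h+O(h^{r+1}),\qquad E^*\Omega=\omega+O(h^r).$$
Ordinary starting values give $W_0=E(z(0))+O(h^r)$. If $\langle z,Mz\rangle$ is a first integral with $M$ Hermitian, then
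$$\mathcal M(W)=\sum_j\mu_j^{-1}\langle w_j,Mw_j\rangle$$
is exactly conserved by $\Phi$, and $\mathcal M(E(z))=\langle z,Mz\rangle+O(h^r)$.

*Proof.* The estimates for $E$ assert that finitely many Taylor coefficients in $h$ vanish, so it suffices to check them at real points.

The first estimate follows from (2). The second follows from the first and from
$$(e^x-\lambda_j)\hat g_j(x)=\mu_j\lambda_jx+O(x^{r+1}).$$
Together they show that $E(z(0))$ solves (3) up to $O(h^r)$. This proves the claim about $W_0$.

For $|\lambda|=1$ we have the identity
$$\frac{e^{x+y}-1}{(e^x-\bar\lambda)(e^y-\lambda)}=1+\frac{\bar\lambda}{e^x-\bar\lambda}+\frac{\lambda}{e^y-\lambda}.$$
Take $\lambda=\lambda_j$, multiply by $\mu_jxy$ and sum over $j$. With $g_j^*(x)=\overline{g_j(\bar x)}$, conditions (2) give
$$(e^{x+y}-1)\sum_j\mu_j^{-1}g_j^*(x)g_j(y)=x+y+(\text{terms of degree}\ge r+1).$$
Thus $\sum\mu_j^{-1}g_j^*(x)g_j(y)$ agrees with $g_0(x+y)$ through degree $r-1$. By Leibniz' rule, any smooth curves $\xi,\xi'$ satisfy
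$$\sum_j\mu_j^{-1}\langle\hat g_j(h\partial_t)\xi,\hat g_j(h\partial_t)\xi'\rangle=\hat g_0(h\partial_t)\langle\xi,\xi'\rangle+O(h^r).$$
For two solutions of the variational equation, $\operatorname{Im}\langle\xi,\xi'\rangle$ is constant. Taking imaginary parts gives $E^*\Omega=\omega+O(h^r)$. Taking $\xi=\varphi_t(z)$ and $\xi'=M\xi$ gives the formula for $\mathcal M\circ E$. Lastly, with $z=\Pi W$,
$$\mathcal M(\Phi W)-\mathcal M(W)=2h\operatorname{Re}\langle z,Mf(z)\rangle+h^2\langle f(z),Mf(z)\rangle\sum_j\mu_j=0.\qquad∎$$

### 3.3 Resonances

For $\nu\in\mathbb Z^k$ write $\lambda^\nu=\prod_{j\ge1}\lambda_j^{\nu_j}$ and $|\nu|=\sum|\nu_j|$. Our non-resonance condition is:

**$N(K,L)$:** for every $\nu$ with $|\nu|\le K$, either $|\lambda^\nu-1|\ge1/L$, or both $\lambda^\nu=1$ and $\sum_{j\ge1}\operatorname{sgn}(\mu_j)\nu_j=0$.

A method with real coefficients violates this already for $K=2$. Its parasitic roots are $-1$ or conjugate pairs with equal $\mu_j$.

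**Lemma 6.**

(a) The method of Theorem 1 satisfies $N(2,L)$ for some $L\ge1$.

(b) For each $r$ there are roots $\lambda_j$ and an integer $m$ such that $N(K,m^2K)$ holds for all $K$. For $r\le2$, method (1) with $\Lambda=e^{2\pi i\sqrt2}$ has this property.

*Proof.* (a) Suppose $\lambda^\nu=1$ and $|\nu|\le2$. Taking $r$-th powers gives $\Lambda^{\sum\nu_j}=1$, so $\sum\nu_j=0$. Since the roots are distinct, $\nu=0$.

(b) There is a nonempty open set of root configurations on which each $\varsigma_j=\operatorname{sgn}\mu_j\in\{-1,0,1\}$ is constant. To find it, treat the indices in turn: either $\mu_j$ vanishes on the current open set, or it has a constant nonzero sign on an open subset.

Roots of unity are dense in the circle. So this open set contains a configuration
$$\lambda_j=e^{2\pi i\sqrt2\,\varsigma_j}\xi_j,\qquad \xi_j^m=1,$$
for some $m$. Discard the indices with $\mu_j=0$ and put $\ell=\sum\varsigma_j\nu_j$.

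If $\ell=0$, then $\lambda^\nu$ is an $m$-th root of unity. It equals $1$ or is at distance at least $4/m$ from $1$. If $\ell\ne0$, the bound $\operatorname{dist}(n\sqrt2,\mathbb Z)\ge1/(4|n|)$ gives
$$m|\lambda^\nu-1|\ge|\lambda^{m\nu}-1|=|e^{2\pi i\sqrt2m\ell}-1|\ge\frac1{m|\ell|}\ge\frac1{mK}.$$

For method (1), we have $\mu_1=-1$ when $r=1$, and $\mu_j=-(1-\operatorname{Re}\lambda_j)/2$ for $j=1,2$ when $r=2$. These are all negative. Hence $\lambda^{r\nu}=\Lambda^{-\ell}$, and the same argument applies with $m=r$. ∎

## 4. A normal form

Write $W=(a,b)$ with $a=w_0$ and $b=(w_1,\dots,w_k)$. Complexify the real coordinates of $a$. For $b$, treat the components of $w_j$ and $\bar w_j$ as independent complex variables. Each monomial $b^\alpha$ then satisfies
$$b^\alpha\circ R=\lambda^{\nu(\alpha)}b^\alpha,$$
where $\nu_j(\alpha)$ is its degree in $w_j$ minus its degree in $\bar w_j$.

Define the parasitic action
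$$I(b)=\sum_{j\ge1}|w_j|^2/|\mu_j|.$$
Let $|b|$ be an $R$-invariant norm that equals $\sqrt{I(b)}$ at real points. The flow of $I$ is $w_j\mapsto e^{-2it\operatorname{sgn}\mu_j}w_j$. Thus $N(K,L)$ implies that every $R$-invariant function of degree at most $K$ in $b$ Poisson commutes with $I$.

Let $Q_u$ be the complex $u$-neighbourhood of $Q$ in the maximum norm, and let $D_u=Q_u\times\{|b|_\infty<u\}$. For $F=\sum F_\alpha(a)b^\alpha$ put
$$\|F\|_u=\sum_\alpha\sup_{Q_u}|F_\alpha|\,u^{|\alpha|},\qquad |F|_u=\|F\|_u+\sum_x\|\partial_xF\|_u,$$
where $x$ runs over all coordinates. Fix $s\in(0,1/4)$ with $|H\circ\Pi|_{4s}<\infty$.

**Proposition 7.** Assume $N(K,L)$ with $K\ge2$ and $1\le L\le h^{-1/2}$. Put $\eta=e^{-c_0/(Lh)}$. There are a real symplectic map $U=\mathrm{id}+O(\sqrt h)$ on $D_{3s}$ and a real function $G$ with $|G|_{3s}\le C$ such that, on $D_{2s}$,
$$\Phi\circ U=U\circ R\circ\Psi,\qquad \Psi=\varphi_h^G+O(h\eta).\tag{5}$$
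The part $G^{\le K}$ of degree at most $K$ in $b$ is $R$-invariant. The constant $c_0>0$, all other constants, and the threshold for $h$ are independent of $K$ and $L$.

*Proof.* We adapt Neishtadt's iterated averaging [18].

*Basic estimates.* The norm $\|\cdot\|_u$ is submultiplicative, and $\|\partial_xF\|_{u-v}\le\|F\|_u/v$. So there is a constant $C_*$ such that, for $0<v<u\le4s$, the Hamiltonian vector field and the Poisson bracket satisfy
$$\sup_{D_u}|X_F|_\infty\le C_*|F|_u,\qquad |\{F,\chi\}|_{u-v}\le C_*v^{-1}|F|_u|\chi|_u.$$
Write $\mathrm{ad}_\chi F=\{F,\chi\}$. Splitting $v$ into $n$ equal parts and using $n^n\le e^nn!$ gives
$$\frac1{n!}|\mathrm{ad}_\chi^nF|_{u-v}\le\Big(\frac{eC_*|\chi|_u}{v}\Big)^n|F|_u.\tag{6}$$
Put
$$\varepsilon=h(1+|H\circ\Pi|_{4s}),\qquad v=60eC_*L\varepsilon.$$

*One step.* Consider a map given by the flow from $t=0$ to $t=1$ of a real Hamiltonian $Z+P(t)$, followed by $R$. Assume that $Z$ is autonomous, $Z^{\le K}$ is $R$-invariant, $|Z|_u\le2\varepsilon$ and $|P|_u\le\varepsilon$. Norms of time-dependent functions include the supremum over $t\in[0,1]$.

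Split
$$\bar P=\int_0^1P\,dt=Z'+P^\flat,$$
where $P^\flat$ consists of the monomials with $|\alpha|\le K$ and $\lambda^{\nu(\alpha)}\ne1$. Summing over these monomials, define
$$\chi_0=\sum\frac{\bar P_\alpha(a)\,b^\alpha}{\lambda^{\nu(\alpha)}-1},\qquad
\chi_t=\chi_0+\int_0^t(P-Z')\,dt'.$$
These functions are real, and $\chi_1=\chi_0+P^\flat=\chi_0\circ R$. The norm $|\cdot|_u$ is a sum over monomials, so $|Z'|_u\le|P|_u$ and $|\chi|_u\le3L|P|_u$. The ratio in (6) is therefore at most
$$\varrho=\frac{|P|_u}{20\varepsilon}\le\frac1{20}.$$

Let $U_t$ be the time-one flow of $\chi_t$ with $t$ frozen. It maps $D_{u-v}$ into $D_u$ and moves points by $O(L|P|_u)$. Since $\chi_1=\chi_0\circ R$, we have $RU_1=U_0R$. Hence $U_0$ conjugates our map to a map of the same form, whose Hamiltonian is the one obtained from the time-dependent change of variables $U_t$:
$$(Z+P)\circ U_t-\int_0^1(\partial_t\chi_t)\circ\varphi^{\chi_t}_\tau\,d\tau=(Z+Z')+P_+,$$
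where
$$P_+=\sum_{n\ge1}\frac{\mathrm{ad}_{\chi_t}^n(Z+P)}{n!}-\sum_{n\ge1}\frac{\mathrm{ad}_{\chi_t}^n(P-Z')}{(n+1)!}.$$
By (6),
$$|P_+|_{u-v}\le2\varrho\,(|Z|_u+3|P|_u)\le10\varrho\varepsilon=\tfrac12|P|_u.$$

*Iteration.* By (4), we may start with $Z=0$, $P=hH\circ\Pi$ and $u=4s$. Perform $\lfloor s/v\rfloor$ steps. The perturbation halves at each step, so $|Z|\le2\varepsilon$ throughout. The composite change of variables $U$ is $\mathrm{id}+O(Lh)$ on $D_{3s}$, and $Lh\le\sqrt h$.

The final perturbation has norm at most $2\varepsilon\,2^{-s/v}$, which is $O(he^{-c_0/(Lh)})$ for a constant $c_0>0$. Put $G=Z/h$. Trajectories starting in $D_{2s}$ move by $O(h)$, and Gronwall's inequality gives (5). ∎

Since $\lambda_j\ne1$ for $j\ge1$, the function $G$ has no terms linear in $b$. Put $G_0(a)=G(a,0)$. There is a constant $t_0>0$ such that, on $D_{2s}$ and for complex $|t|\le t_0$,
$$\varphi_t^G(a,b)=\big(\varphi_t^{G_0}(a)+O(|t||b|^2),\ b+O(|t||b|)\big).\tag{7}$$
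The same holds for the flow of $G^{\le K}$.

## 5. The reduced system has order $r$

Let $\psi(a)=\Pi U(a,0)=a+O(\sqrt h)$, and define
$$\omega_h=(\psi^{-1})^*\omega,\qquad H_h=G_0\circ\psi^{-1}-\text{const}.$$
The form $\omega_h$ is exact. The associated flow is $\tilde\varphi_t=\psi\circ\varphi_t^{G_0}\circ\psi^{-1}$, which is conjugate to a canonical Hamiltonian flow.

**Lemma 8.** On a fixed complex neighbourhood of $Q$, uniformly in $K$ and $L$, and for a suitable choice of the constant,
$$U^{-1}\circ E=(\psi^{-1},0)+O(h^r),\qquad \omega_h=\omega+O(h^r),\qquad H_h=H+O(h^r).$$

*Proof.* We shrink the neighbourhood a number of times that depends only on $r$. Each shrinking lets us use Cauchy estimates and invert maps of the form $\mathrm{id}+O(\sqrt h)$.

Write $U^{-1}\circ E=(A,B)$, so that $A=\mathrm{id}+O(\sqrt h)$ and $B=O(\sqrt h)$. Since $\eta\le e^{-c_0/\sqrt h}$, Lemma 5 and (5) give
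$$R\circ\varphi_h^G\circ(A,B)=(A,B)\circ\varphi_h+O(h^{r+1}).\tag{8}$$

By (7), the $b$-component of (8) reads
$$(R-1)B=(B\circ\varphi_h-B)+O(h|B|)+O(h^{r+1}).$$
The map $R-1$ is invertible on the $b$-space. Hence, for fixed $u'<u$,
$$\sup_{Q_{u'}}|B|\le Ch\sup_{Q_u}|B|+Ch^{r+1}.$$
Applying this $r+1$ times gives $B=O(h^{r+1})$.

The $a$-component of (8) now gives $A^{-1}\circ\varphi_h^{G_0}\circ A=\varphi_h+O(h^{r+1})$. The left side is the time-$h$ flow of the bounded analytic field $f_A=A^*X_{G_0}$. By the integral equations for the two flows, their difference on $Q_{u'}$ is
$$h(f_A-f)+O\big(h^2\sup_{Q_u}|f_A-f|\big).$$
Therefore $\sup_{Q_{u'}}|f_A-f|\le Ch\sup_{Q_u}|f_A-f|+Ch^r$. Iterating gives $f_A=f+O(h^r)$.

Since $U$ is symplectic and $B=O(h^{r+1})$, Lemma 5 gives
$$A^*\omega=E^*\Omega+O(h^{2r+2})=\omega+O(h^r).$$
Consequently $d(G_0\circ A)=\iota_{f_A}A^*\omega=dH+O(h^r)$. As $Q$ is compact and connected, $G_0\circ A=H+\text{const}+O(h^r)$.

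Finally, $\psi\circ A=\Pi E+O(h^{r+1})=\mathrm{id}+O(h^r)$. So $\psi^{-1}=A+O(h^r)$, and all three claims follow. ∎

In particular, by Lemma 5, ordinary starting values satisfy
$$U^{-1}(W_0)=\big(\psi^{-1}(z(0)),0\big)+O(h^r).\tag{9}$$

## 6. Long-time stability

**Proposition 9.** In the setting of Proposition 7, let $W_0=U(a_0,b_0)$ be real, with
$$a_0=\psi^{-1}(z(0))+O(h^r),\qquad |b_0|\le\delta,\qquad \sqrt\eta\le\delta=O(h^r).$$
Then the numerical solution is $(\delta,T)$-Hamiltonian with
$$T=c_1\min\big\{(C_1\delta)^{1-K},\ \eta^{-1/2}\big\}.$$
All constants are independent of $K$ and $L$.

*Proof.* Write $V_n=(a_n,b_n)=U^{-1}(W_n)$ and $G^>=G-G^{\le K}$. The bound on $|G|_{3s}$ gives
$$|G^>|\le C\Big(\frac{|b|_\infty}{3s}\Big)^{K+1},\qquad |\partial_bG^>|\le C\Big(\frac{|b|_\infty}{3s}\Big)^K.$$
The function $G^{\le K}$ is $R$-invariant and commutes with $I$. Hence, for a suitable $C_1$,
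$$|G\circ R-G|+|\{I,G\}|\le C(C_1\delta)^{K+1}\qquad\text{when }|b|\le3\delta.\tag{10}$$

We show by induction that $|b_n|\le2\delta$. Suppose this holds for all indices $l<n$, and that $z_1,\dots,z_{n-1}\in Q$. Then each $a_l$ is within $O(\sqrt h)$ of $Q$, so (5) applies at $V_l$. By (7), $|b|\le3\delta$ along the $G$-flow from $V_l$ up to time $h$.

Now $I$ is $R$-invariant, and $G$ is constant along its own flow. So (5) and (10) give
$$|I(b_{l+1})-I(b_l)|\le Ch\big((C_1\delta)^{K+1}+\delta\eta\big),$$
$$|G(V_{l+1})-G(V_l)|\le C\big((C_1\delta)^{K+1}+h\eta\big).$$
For $nh\le T$, summing the first inequality yields
$$I(b_n)\le\delta^2+Cc_1(C_1^2+1)\delta^2\le4\delta^2,$$
provided $c_1$ is small. This closes the induction. Summing the second inequality yields
$$G(V_n)-G(V_0)=O(\delta^2/h+\sqrt\eta)=O(h^r).\tag{11}$$

Put $y_n=\psi(a_n)$. Then $z_n=\Pi U(a_n,b_n)=y_n+O(\delta)$. By (5), (7) and $\eta\le\delta^2$,
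$$a_n=\varphi_h^{G_0}(a_{n-1})+O(h\delta^2).$$
This proves (P2).

By Lemma 8,
$$G(V_n)=G_0(a_n)+O(\delta^2)=H(z_n)+\text{const}+O(h^r),$$
so (11) proves (P1). Lemma 8 also gives $W_n=E(y_n)+O(h^r)$. Property (P3) then follows from the statements about $\mathcal M$ in Lemma 5. ∎

**Proof of Theorem 2.** Take the method of Lemma 6(b), and choose
$$K=\big\lfloor(h\log(1/h))^{-1/2}\big\rfloor,\qquad L=m^2K.$$
For small $h$ we have $K\ge2$ and $L\le h^{-1/2}$. By (9), Proposition 9 applies with $\delta=Ch^r$. Both
$$(K-1)\log\frac1{C_1\delta}\qquad\text{and}\qquad \log\eta^{-1/2}=\frac{c_0}{2Lh}$$
are at least a constant multiple of $\sqrt{\log(1/h)/h}$. This gives the stated $T$. The assertion about the start-up follows from the next section, which uses only $N(2,L)$. ∎

## 7. The start-up and the proof of Theorem 1

Assume $N(2,L)$ with $L$ fixed, and use the normal form with $K=2$. We must make $b_0$ exponentially small without knowing $U$. Careful initialisation has been used to suppress parasitic modes to finite order in [9]. Here we use a maximally flat filter of the type introduced in [21].

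Define
$$\Gamma(\zeta)=\prod_{j=1}^k\frac{(\zeta-\lambda_j)(\zeta-\bar\lambda_j)}{|1-\lambda_j|^2},$$
$$\Gamma_N=\sum_{l=N}^{2N-1}\binom{2N-1}{l}\Gamma^l(1-\Gamma)^{2N-1-l}=\sum_{n=0}^{4kN}\gamma_{N,n}\zeta^n.$$
The polynomial $\Gamma_N$ is divisible by $\Gamma^N$, and $1-\Gamma_N$ is divisible by $(1-\Gamma)^N$. Since $\Gamma(1)=1$, for $0\le l<N$ we have
$$\sum_n\gamma_{N,n}n^l=\begin{cases}1,&l=0,\\0,&l>0,\end{cases}\qquad
\sum_n\gamma_{N,n}\lambda^nn^l=0\quad\text{for }\lambda\in\{\lambda_j,\bar\lambda_j:j\ge1\}.\tag{12}$$
The coefficients are real, and $\sum_n|\gamma_{N,n}|\le C^N$. Put
$$S_N(W)=\sum_n\gamma_{N,n}\Phi^n(W).$$

**Start-up.** Fix a sufficiently small $\kappa>0$, independent of $h$.

1. Compute $W$ from ordinary starting values by (3), and set $N=r+1$.
2. While $N\le\kappa/h$, replace $W$ by $S_N(W)$, and then replace $N$ by $\lfloor3N/2\rfloor$.
3. Use the result as $W_0$.

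The number $N$ grows by a factor of at least $4/3$ in each pass. So step 2 uses at most $16k\kappa/h$ evaluations of $f$.

**Lemma 10.** Let $(a,b)\in D_s$ be real with $|b|$ small, and let $4kNh\le t_0/2$. Then
$$|S_N(U(a,b))-U(a,0)|\le C^N\big(|b|^2+(Nh)^N+\eta\big).$$

*Proof.* Let $(a(t),b(t))$ be the trajectory of $G^{\le2}$ through $(a,b)$. It is holomorphic and bounded for $|t|\le t_0$, and $b(t)=O(|b|)$.

This flow commutes with $R$, and $X_G-X_{G^{\le2}}=O(|b|^2)$. Therefore the points $R^n(a(nh),b(nh))$ satisfy the recursion $V\mapsto R\Psi(V)$ with a defect $O(h|b|^2+h\eta)$. The local Lipschitz constant of $R\Psi$ is $1+O(h)$. The discrete Gronwall inequality and Taylor expansion in $b$ give, for $nh\le t_0/2$,
$$\Phi^n(U(a,b))=U(a(nh),0)+\partial_bU(a(nh),0)\,R^nb(nh)+O(|b|^2+\eta).$$

On the $b$-space, $R$ is diagonal with eigenvalues $\lambda_j,\bar\lambda_j$ for $j\ge1$. So the first two terms have the form
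$$\sum_\lambda\lambda^nY_\lambda(nh),\qquad \lambda\in\{1\}\cup\{\lambda_j,\bar\lambda_j:j\ge1\}.$$
Each $Y_\lambda$ is holomorphic and bounded for $|t|\le t_0$, and $Y_1(0)=U(a,0)$.

Replace each $Y_\lambda$ by its Taylor polynomial of degree $N-1$. For $n\le4kN$ the error is $O((4kNh/t_0)^N)$. By (12), the filter sends the polynomial terms exactly to $Y_1(0)$. It multiplies the errors by at most $C^N$. ∎

**Proof of Theorem 1.** Condition $N(2,L)$ holds by Lemma 6(a). The map $U^{-1}$ is Lipschitz. So by Lemma 10 there is a constant $\vartheta\in(0,1)$ such that one pass, $(a,b)\mapsto(a',b')$, satisfies
$$|a'-a|+|b'|\le\vartheta^{-N/2}\big(|b|^2+(Nh)^N+\eta\big)\tag{13}$$
whenever the right side is small. Choose $\kappa$ so that
$$4k\kappa\le t_0/2,\qquad 2\kappa\le\vartheta^2,\qquad 4L\kappa\log(1/\vartheta)\le c_0.$$
The last condition means $\sqrt\eta\le\vartheta^{2\kappa/h}$.

We claim that
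$$|b|\le h^{2r/3}\vartheta^N$$
at the beginning of each pass. For $N=r+1$ this follows from (9). Suppose it holds for some $N\le\kappa/h$. Then
$$|b|^2\le h^{4r/3}\vartheta^{2N},\qquad
(Nh)^N\le(Nh)^{r+1}\kappa^{N-r-1}\le C_\kappa h^{r+1}(2\kappa)^N,\qquad
\eta\le\sqrt\eta\,\vartheta^{2N}.$$
For small $h$, each of these three quantities is at most $\frac13h^r\vartheta^{2N}$. Hence (13) gives
$$|a'-a|+|b'|\le h^r\vartheta^{3N/2}.$$
This proves the claim for the next pass. It also shows that the total displacement of $a$ is $O(h^r)$, so Lemma 10 remains applicable throughout.

At termination,
$$a_0=\psi^{-1}(z(0))+O(h^r),\qquad |b_0|\le\delta:=\vartheta^{\kappa/h}.$$
We have $\sqrt\eta\le\delta$, so Proposition 9 applies with $K=2$ and gives $T\ge c'\vartheta^{-\kappa/h}$ for some $c'>0$. Theorem 1 follows with $c=\frac\kappa2\log(1/\vartheta)$. ∎

## 8. Proof of Corollary 3

Let $(J,\theta)$ be action-angle variables, let $J=J_*$ be the torus, and let $\varpi$ be its frequency vector. Put $\epsilon=h^r$. The vector field of $\tilde\varphi_t$ is $f+\epsilon Y$, where $Y$ is bounded on a fixed complex neighbourhood. From $\iota_{f+\epsilon Y}\omega_h=dH_h$ we get
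$$\iota_Y\omega=\epsilon^{-1}d(H_h-H)-\epsilon^{-1}\iota_f(\omega_h-\omega)+O(\epsilon).$$

Pull this identity back to the torus. There $f=\varpi\cdot\partial_\theta$ is constant, and the coefficients of any exact form have mean zero. It follows that the action component $Y_J(J_*,\cdot)$ has mean $O(\epsilon)$. By the Diophantine condition, there is a function $\chi(\theta)$, bounded in $C^1$ uniformly in $h$, such that
$$\varpi\cdot\partial_\theta\chi=Y_J(J_*,\theta)+O(\epsilon).$$

Put $\tilde J=J-\epsilon\chi(\theta)$. Its derivative along $f+\epsilon Y$ is $O(\epsilon|J-J_*|+\epsilon^2)$. Let $\tilde J_n,J_n,\theta_n$ denote the values at $y_n$. By (P2) and $\delta=O(\epsilon)$,
$$|\tilde J_{n+1}-J_*|\le(1+Ch\epsilon)|\tilde J_n-J_*|+Ch\epsilon^2.$$
In both theorems $T\ge1/\epsilon$ for small $h$. Hence $J_n=J_*+O(\epsilon)$ for $nh\le1/\epsilon$, which also keeps $z_n$ in $Q$. Then $\theta_{n+1}-\theta_n=h\varpi+O(h\epsilon)$, and summing proves the corollary. ∎

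## 9. Scope

The theorems concern canonical systems of fixed dimension, exact arithmetic and sufficiently small $h$. The constants are not optimised, and no numerical comparison is claimed. The map $\Phi$ is exactly symplectic on the product space. In the original phase space the statement proved is (P2), the backward error estimate on which the long-time theory of symplectic methods rests. Exact symplecticity there is not claimed.
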